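\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\CA{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\OO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\gp{{\rm gp}}
\def\sat{{\rm sat}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Growth of Bass Numbers of Local Cohomology over Semigroup Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=k[Q]$ be an affine semigroup ring of dimension $d$ over any field,
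and $M$ a finitely generated $Q^\gp$-graded module. We study the Bass
numbers of $H^i_I(M)$ for arbitrary, not necessarily graded, ideals $I$.
They are finite at every prime where $Q$ is simplicial. At every other
prime some of them are infinite, provided $M$ is faithful. When $Q$ has
trivial unit group we also determine how large they can be at the graded
maximal ideal: the classes of size at most $t$ in $\Ext^j_R(k,H^i_I(M))$
span a space of dimension $O(t^{d-m})$, where $m$ is the least number of
facets of $Q$ that meet only in the origin. This exponent is optimal for
every $Q$. A theorem of Helm and Miller is the case of monomial ideals and
exponent zero.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A finitely generated module over a noetherian ring has finite Bass
numbers, but its local cohomology need not inherit this property. The
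first example, due to Hartshorne \cite{Har}, is the infinite-dimensional
socle of $H^2_{(x,y)}(R)$ for $R=k[x,y,u,v]/(xu-yv)$. In contrast, Huneke
and Sharp \cite{HS} and Lyubeznik \cite{Lyu1} proved that $H^i_I(R)$ has
finite Bass numbers for every ideal $I$ when $R$ is regular and contains a
field.

Hartshorne's ring is the semigroup ring of the cone over a square. Building
on work of Yanagawa \cite{Yan}, Helm and Miller \cite[Theorem~7.1]{HM}
showed that the shape of this cone is responsible: the saturation of an
affine semigroup $Q$ with trivial unit group is simplicial exactly when
$H^i_I(M)$ has finite Bass numbers for all finitely generated graded
$k[Q]$-modules $M$ and all \emph{monomial} ideals $I$. Their method needs
the local cohomology to be graded. For other ideals, the theorem of
N\'u\~nez-Betancourt on direct summands \cite{NB} covers $M=k[Q]$ when $Q$
is simplicial and saturated. It does not apply to unsaturated semigroups,
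nor to general graded modules, even over a polynomial ring. Related
finiteness theorems, on associated primes and on length over rings of
differential operators, appear in \cite{Hsi,BMW,AHJ}.

Here we remove the hypothesis on $I$, and we replace the dichotomy between
finite and infinite by a sharp estimate. For any field $k$, any affine
semigroup $Q$, any finitely generated graded $M$, and any ideal $I$, the
Bass numbers of $H^i_I(M)$ are finite at each prime where $Q$ is simplicial
(Section~\ref{sec:finite}). No other prime has this property
(Theorem~\ref{thm:primes}). For semigroup rings this answers the question
in \cite[Section~8]{HM} of which primes can have an infinite Bass number.
If $Q$ has trivial unit group, we filter $\Ext^j_{k[Q]}(k,H^i_I(M))$ by the
degrees and pole orders of representing fractions. The $t$-th step then has
dimension $O(t^\delta)$, where the \emph{defect} $\delta$ is the dimension
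of $Q$ minus the least number of facets with trivial intersection
(Section~\ref{sec:defect}). The defect vanishes precisely in the simplicial
case, and otherwise there is a socle that attains the bound
(Theorem~\ref{thm:main}). The upper bounds also hold for iterated local
cohomology.

The proofs follow Lyubeznik in using differential operators, with
holonomicity measured by growth as in \cite{Bav,Lyu2}. A graded
$k[Q]$-module is rarely a $D$-module, but it is a module over the subring
of operators that preserve finitely many fractional monomial ideals. The
main point is that a submodule of a $D$-module over this subring differs
from a $D$-submodule only by pieces in fewer variables
(Section~\ref{sec:semigroup}). Sections~\ref{sec:gauge} and~\ref{sec:D}
supply the control of filtrations that makes this comparison quantitative.
Our subrings are relatives of the idealizers of Robson \cite{Rob} and of
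the torus-invariant operators of Musson \cite{Mus}. The comparison of two
rings of operators through a conductor goes back to Smith and Stafford
\cite{SS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauged modules}\label{sec:gauge}

Fix a field $k$. Throughout, $t$ ranges over the positive integers, and $C$
denotes a positive integer that is independent of $t$ but may change from
one occurrence to the next. We consider filtrations up to linear rescaling,
as in \cite{Bav,AHJ}.

A \emph{gauge} on a vector space $V$ is a chain
$V_{\le1}\subseteq V_{\le2}\subseteq\cdots$ of finite-dimensional subspaces
with union $V$. A linear map $\phi\colon V\to V'$ is \emph{bounded} if
$\phi(V_{\le t})\subseteq V'_{\le Ct}$. Two gauges are \emph{equivalent} if
the identity is bounded in both directions. Finite direct sums are gauged
termwise, and a subquotient $V'/V''$ of $V$ is gauged by the images of the
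spaces $V'\cap V_{\le t}$. This rule is transitive, and
$\dim V_{\le t}=\dim V'_{\le t}+\dim(V/V')_{\le t}$.

\begin{defn}
Let $A$ be a $k$-algebra with a gauge such that $1\in A_{\le1}$ and
$A_{\le s}A_{\le t}\subseteq A_{\le s+t}$. A \emph{gauged module} is a left
$A$-module $N$ with a gauge such that
$A_{\le t}N_{\le t}\subseteq N_{\le Ct}$. Its gauge is \emph{minimal} if
$N_{\le t}\subseteq A_{\le Ct}W$ for some finite-dimensional
$W\subseteq N$. We call $N$ \emph{tame} if the gauge induced on every
submodule is minimal.
\end{defn}

\begin{lemma}\label{lem:tame}
The following hold for gauged $A$-modules.
\begin{enumerate}
\item A homomorphism whose source has a minimal gauge is bounded.
\item Subquotients of tame modules are tame. If $N'\subseteq N$ and $N/N'$
are tame for the gauges induced from $N$, then $N$ is tame.
\item If $N$ has a bounded injective homomorphism to a tame module, then
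its gauge is equivalent to the induced one, so $N$ is tame.
\item A semisimple module with a minimal gauge is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from $\phi(N_{\le t})\subseteq A_{\le Ct}\phi(W)$. The same
inclusion, for a projection onto a submodule, proves part 4. For part 3,
apply part 1 to the inverse map from the image.

The first claim in part 2 is immediate. For the second, let $E\subseteq N$
be a submodule. Its image in $N/N'$ has a minimal gauge, so
$E_{\le t}\subseteq A_{\le Ct}W+N'$ for some finite-dimensional
$W\subseteq E$. Since $N$ is gauged, it follows that
$E_{\le t}\subseteq A_{\le Ct}W+(E\cap N')_{\le Ct}$. Now use that the
gauge of $E\cap N'$ is minimal.
\end{proof}

\begin{example}\label{ex:comm}
Gauge a finitely generated commutative algebra $B$ by degree in a finite
set of generators. A finitely generated module $BW$ has the minimal gauge
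$B_{\le t}W$, which is independent of the choices up to equivalence. This
module is tame, because the Rees algebra of the gauge of $B$ is noetherian.
Algebra homomorphisms are bounded. If $B\subseteq B'$ is a finite
extension, then the gauges of $B'$ as an algebra and as a $B$-module are
equivalent. Indeed, if $B'=BW$ with $1\in W$, then each algebra generator
of $B'$ multiplies $W$ into $B_{\le C}W$.
\end{example}

\begin{defn}\label{def:size}
Let $R$ be a finitely generated commutative algebra and $M$ a finitely
generated $R$-module. An \emph{iterated local cohomology module} of $M$ is
a module
$$H=H^{i_1}_{I_1}(\cdots H^{i_l}_{I_l}(M)\cdots)$$
for arbitrary ideals $I_1,\dots,I_l$. The \v Cech complexes on generators
of these ideals exhibit $H$ as a subquotient of a finite direct sum of
modules $M_f$. We gauge each $M_f$ as a finitely generated $R_f$-module,
and give $H$ the induced gauge. If $R$ is positively graded with $R_0=k$,
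then a minimal free resolution of $k$ exhibits $\Ext^j_R(k,H)$ as a
subquotient of a finite direct sum of copies of $H$, and it too receives
the induced gauge.
\end{defn}

Thus $\Ext^j_R(k,H)_{\le t}$ consists, up to rescaling $t$, of the classes
represented by fractions whose numerators have degree at most $t$ and whose
denominators have exponent at most $t$. All of our estimates hold for every
choice of generators.

We shall use the standard fact that a $k$-linear differential operator
between $R$-modules extends uniquely to a differential operator on each
localization. It therefore defines a map of sheaves of vector spaces, and
induces maps on local cohomology that are compatible with \v Cech complexes
and Mayer--Vietoris sequences. By uniqueness, identities among differential
operators remain valid for the induced maps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
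\section{Differential operators}\label{sec:D}

For $\sigma\subseteq\{1,\dots,r\}$, let $S_\sigma=k[x_i:i\in\sigma]$ and
let $D_\sigma$ be its ring of $k$-linear differential operators. We omit
$\sigma$ when it is the whole set. The ring $D_\sigma$ has the basis
$x^a\partial^{(b)}$ for $a,b\in\NN^\sigma$, where $\partial^{(b)}$ is a
divided power. It is $\ZZ^r$-graded by $a-b$ and gauged by $|a|+|b|$.

If $L$ is a gauged $D_\sigma$-module and $y\in S_\sigma$ is a monomial, we
put $(L_y)_{\le t}=\sum_{e=0}^t y^{-e}L_{\le t}$. The Leibniz rule shows
that this makes $L_y$ a gauged module.

\begin{defn}
A gauged $D_\sigma$-module $L$ is \emph{small} if
$\dim L_{\le t}=O(t^{|\sigma|})$. It is \emph{moderate} if it is small and
$L_y$ is tame for every monomial $y$, including $y=1$.
\end{defn}

\begin{prop}\label{prop:loc}
For $0\ne g\in S_\sigma$, the algebra $(S_\sigma)_g$ is a moderate
$D_\sigma$-module.
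\end{prop}

\begin{proof}
We drop $\sigma$ from the notation. The quotient rule shows that $S_g$ is
gauged, and it is clearly small. It has finite length \cite{Bav,Lyu2}.
Since $(S_g)_y=S_{gy}$ with equivalent gauges, it suffices to prove that
$S_g$ is tame.

In characteristic zero, Bernstein's equation
$b(s)g^s=\eta(s)g^{s+1}$, where $0\ne b\in k[s]$ and $\eta\in D[s]$
\cite{Ber}, gives $g^{-t}\in D_{\le Ct}\,g^{-t_0}$ for a fixed $t_0$. The
gauge is therefore equivalent to a good filtration. As the associated
graded ring of $D$ is noetherian, a good filtration induces a good
filtration on every submodule.

Now let $k$ have characteristic $p>0$. Tameness descends along field
extensions, so assume $k$ is perfect. By Frobenius descent, the Frobenius
functor $F^*$ is a self-equivalence of the category of $D$-modules, and the
natural isomorphism $F^*S_g\to S_g$ is $D$-linear
\cite[Proposition~2.3 and Lemma~2.4]{ABL}. Hence
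$N\mapsto N^{[p]}=\sum_{w\in N}Sw^p$ is an automorphism of the lattice of
$D$-submodules of $S_g$. It fixes each term of the socle series. By parts 2
and 4 of Lemma~\ref{lem:tame}, it is enough to show that every submodule
$N=N^{[p]}$ has a minimal gauge.

Write $N\cap g^{-1}S=g^{-1}J$. Choose a Gr\"obner basis $s_1,\dots,s_l$ of
$J$ for a term order refining degree, and put $w_i=s_i/g$. For each power
$q$ of $p$, flatness of Frobenius gives $N\cap g^{-q}S=g^{-q}J^{[q]}$, and
Buchberger's criterion shows that the $s_i^q$ form a Gr\"obner basis of
$J^{[q]}$. Consequently
\begin{equation}\label{eq:frob}
N_{\le q}\subseteq\textstyle\sum_i S_{\le Cq}\,w_i^q,
\end{equation}
with $C$ independent of $q$. Since $N$ is finitely generated over $D$, it
is generated by the $w_i^{q_0}$ for some power $q_0$ of $p$. Write
$w_i^{pq_0}=\sum_j\eta_{ij}w_j^{q_0}$ with $\eta_{ij}\in D$. As in
\cite{ABL}, raise this equation to the $q$-th power. The identity
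$(x^a\partial^{(b)}w)^q=x^{qa}\partial^{(qb)}(w^q)$ yields
$w_i^{pq_0q}\in\sum_jD_{\le Cq}\,w_j^{q_0q}$. Iterating and summing a
geometric series, we get $w_i^q\in\sum_jD_{\le Cq}\,w_j^{q_0}$ for all
$q\ge q_0$. Now apply \eqref{eq:frob} with the least $q\ge\max(t,q_0)$.
\end{proof}

To lower the number of variables we use Kashiwara's lemma, in a form valid
in any characteristic. If $x_i$ is locally nilpotent on a $D_\sigma$-module
$L$ and $K=(0:_Lx_i)$, then
\begin{equation}\label{eq:kash}
L=\bigoplus_{e\ge0}\partial_i^{(e)}K,\qquad
x_i\partial_i^{(e+1)}w=-\partial_i^{(e)}w\quad\text{for }w\in K,
\end{equation}
and each $\partial_i^{(e)}$ is injective on $K$. Indeed, the second formula
is the commutation rule, and it gives $x_i^e\partial_i^{(e)}w=(-1)^ew$.
This proves injectivity and directness. If $x_i^{e+1}l=0$, then
$l-(-1)^e\partial_i^{(e)}x_i^el$ is killed by $x_i^e$, so the sum is all
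of $L$.

\begin{lemma}\label{lem:restrict}
If $L$ is a small (respectively, moderate) $D_\sigma$-module, then so are
its subquotients and its localizations at monomials. So also are the
$D_{\sigma\setminus i}$-modules $(0:_Lx_i)$ and $L/x_iL$, for
$i\in\sigma$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:tame}, exactness of
localization, and the inclusion $(L_y)_{\le t}\subseteq y^{-t}L_{\le Ct}$.

Put $K=(0:_Lx_i)$ and $D'=D_{\sigma\setminus i}$. The direct sum
$\bigoplus_{e\le t}\partial_i^{(e)}K_{\le t}$ lies in $L_{\le Ct}$, so $K$
is small. Suppose $L$ is tame, and let $K'\subseteq K$ be a $D'$-submodule.
The gauge of $D_\sigma K'$ is minimal, so for some finite-dimensional
$W\subseteq K'$ we have
\begin{equation}\label{eq:kgauge}
(D_\sigma K')_{\le t}\subseteq(D_\sigma)_{\le Ct}W
\subseteq\bigoplus_{e\le Ct}\partial_i^{(e)}D'_{\le Ct}W.
\end{equation}
Intersecting with $K$ gives $K'_{\le t}\subseteq D'_{\le Ct}W$, so $K$ is
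tame. If $L$ is moderate, then for each monomial
$y\in S_{\sigma\setminus i}$ the module $K_y$ injects boundedly into the
tame module $(0:_{L_y}x_i)$. Thus $K$ is moderate.

Finally, let $L'$ be the cokernel of $L\to L_{x_i}$. The map
$l\mapsto l/x_i$ from $L/x_iL$ to $(0:_{L'}x_i)$ is bounded. It is
injective because the $x_i$-power torsion of $L$ lies in $x_iL$,
by \eqref{eq:kash}. The claim for $L/x_iL$ follows, using
Lemma~\ref{lem:tame}(3) in the moderate case.
\end{proof}

Call a $D_\sigma$-module \emph{pure} if each variable acts on it either
injectively or locally nilpotently. Separating the $x_i$-power torsion for
one variable after another gives every $D_\sigma$-module a finite
filtration with pure factors. Submodules of pure modules are pure.

\begin{lemma}\label{lem:pure}
Let $L$ be pure and moderate.
\begin{enumerate}
\item For each $i\in\sigma$ there is an injective linear map
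$\xi_i\colon L\to L$, equal either to $x_i$ or to a right inverse of
$x_i$, such that $\xi_i^sL_{\le t}\subseteq L_{\le Ct}$ for
$0\le s\le t$.
\item For each monomial $v$, the map $v\colon L\to vL$ has a bounded
linear section.
\end{enumerate}
If $L$ is graded by a quotient of $\ZZ^r$, these maps are homogeneous.
\end{lemma}

\begin{proof}
If $x_i$ is injective, take $\xi_i=x_i$. Otherwise set
$\xi_i(\partial_i^{(e)}w)=-\partial_i^{(e+1)}w$ in \eqref{eq:kash}; the
estimate follows from \eqref{eq:kgauge} with $K'=K$. For part 2, write
$v=v'v''$, where $v'$ involves only the injective variables and $v''$ only
the others. Division by $v'$ is a bounded map $v'L\to L$, by
Lemma~\ref{lem:tame}(3) applied to $L\subseteq L_{v'}$. Follow it by the
product of maps $\xi_i$ that is a right inverse of $v''$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semigroup rings}\label{sec:semigroup}

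From now on $Q$ is an affine semigroup, not necessarily saturated, with
group $\Lambda=Q^\gp\cong\ZZ^d$, and $R=k[Q]$. A \emph{graded} $R$-module
is a $\Lambda$-graded one. Let $\tau_1,\dots,\tau_r$ be the primitive
integer functionals that are nonnegative on $Q$ and define its facets. For
a face $F$, let $\pp_F$ be the monomial prime with $R/\pp_F=k[F]$.

In this section $Q$ has trivial unit group. We identify $\Lambda$ with a
subgroup of $\ZZ^r$ through $(\tau_1,\dots,\tau_r)$, so that
$Q^\sat=\Lambda\cap\NN^r$ and $R\subseteq S$. Choose $n\ge1$ with
$nQ^\sat\subseteq Q$, and put
$$\Gamma=n\Lambda,\qquad G=\ZZ^r/\Gamma,\qquad
P=k[\Gamma\cap\NN^r]=k[nQ^\sat].$$
The ring $P$ is normal and $R$ is finite over it. Write $\mm$ and $\mm_P$
for the graded maximal ideals of $R$ and $P$.

\begin{defn}
For $c\ge1$, let $A_c\subseteq D$ be the algebra of operators of $G$-degree
zero that preserve $x^aS$ for all $a\in\ZZ^r$ with $\max|a_i|\le c$. It has
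the gauge induced from $D$, and $A_1\supseteq A_2\supseteq\cdots\supseteq
P$. An \emph{$\CA$-module} is a gauged $A_c$-module for some $c$, regarded
as an $A_c$-module for all large $c$. Submodules, homomorphisms, and
tameness of $\CA$-modules are taken over $A_c$ for all large $c$.
\end{defn}

Let $c>\max|a_i|$ and $\eta\in A_c$. The operator $x^{-a}\eta x^a$ lies in
$D$ and preserves every ideal $x_iS$. It therefore induces an operator
$\rho_{\sigma,a}(\eta)$ on $S_\sigma=S/(x_i:i\notin\sigma)$, obtained by
deleting the terms that involve an index outside $\sigma$. The ring
homomorphism $\rho_{\sigma,a}\colon A_c\to D_\sigma$ is bounded, because
conjugation by a monomial preserves the order and the degree of a
$\ZZ^r$-homogeneous operator. Restriction along $\rho_{\sigma,a}$ turns a
gauged $D_\sigma$-module $L$ into an $\CA$-module $L^a$.

For $b\in\NN^\sigma$ we have
$\rho_{\sigma,a}(\eta)x^b=x^b\rho_{\sigma,a+b}(\eta)$, so multiplication by
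$x^b$ is a homomorphism $L^{a+b}\to L^a$. For $i\in\sigma$, the operator
$\rho_{\sigma,a}(\eta)$ preserves $x_iS_\sigma$, so it has the form
$\rho_{\sigma\setminus i,a}(\eta)+x_i\eta'$. Then
$\rho_{\sigma,a+e_i}(\eta)=\rho_{\sigma\setminus i,a}(\eta)+\eta'x_i$,
where $e_i$ is the $i$-th unit vector. Hence
\begin{equation}\label{eq:twist}
L^a/x_iL=(L/x_iL)^a\qquad\text{and}\qquad
(0:_{L^{a+e_i}}x_i)=(0:_Lx_i)^a.
\end{equation}

\begin{defn}
A \emph{block of type $\sigma$} is an $\CA$-module $L^a_\chi$, where $L$ is
a $G$-graded pure moderate $D_\sigma$-module, $a\in\ZZ^r$, and the
subscript denotes the component of degree $\chi\in G$. Let $\CC_s$ be the
class of tame $\CA$-modules having a finite filtration whose factors are
isomorphic to subquotients of blocks with $|\sigma|\le s$. In particular,
$\CC_{-1}=\{0\}$.
\end{defn}

By Lemma~\ref{lem:tame}, $\CC_s$ is closed under subquotients and
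extensions, and it contains every $\CA$-module that injects boundedly into
one of its members. The next lemma traps any submodule of a block between
two submodules built from a $D_\sigma$-module.

\begin{lemma}\label{lem:sandwich}
Let $N$ be an $A_c$-submodule of a block $L^a_\chi$ of type $\sigma$, where
$c>\max|a_i|$. Put $u=\prod_{i\in\sigma}x_i^{2c}$ and $K=D_\sigma uN$. Then
$$(uK)_\chi\subseteq N\subseteq(K:_Lu)_\chi,$$
and $((uK)_\chi)_{\le t}\subseteq(A_c)_{\le Ct}W$ for some
finite-dimensional $W\subseteq N$.
\end{lemma}

\begin{proof}
The inclusion $N\subseteq(K:_Lu)_\chi$ is clear, so it suffices to prove
the last claim. The module $K$ is $G$-graded, pure, and moderate. By
minimality of its gauge and Lemma~\ref{lem:pure}(2), there is a
finite-dimensional $W\subseteq N$ with
$(uK)_{\le t}\subseteq u(D_\sigma)_{\le Ct}\,uW$. An element of
$((uK)_\chi)_{\le t}$ is thus a sum of terms $u\eta uw$, where $w\in W$,
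$\eta\in(D_\sigma)_{\le Ct}$, and $u\eta u$ has $G$-degree zero.

Put $\tilde\eta=x^au\eta ux^{-a}$. If $\max|b_i|\le c$, then
$x^{-b}\tilde\eta x^b=(x^{a-b}u)\eta(ux^{b-a})$ lies in $D_\sigma$: the
variables outside $\sigma$ cancel, and the others have nonnegative
exponents. Hence $\tilde\eta\in(A_c)_{\le Ct}$ and
$\rho_{\sigma,a}(\tilde\eta)=u\eta u$.
\end{proof}

\begin{prop}\label{prop:blocks}
Let $L^a_\chi$ be a block of type $\sigma$, and put $s=|\sigma|$.
\begin{enumerate}
\item For every $G$-graded $D_\sigma$-submodule $K\subseteq L$ and all
monomials $u,v\in S_\sigma$, the subquotient $(K:_Lu)_\chi/(vK)_\chi$ of
the block lies in $\CC_{s-1}$.
\item The block is tame, and so lies in $\CC_s$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $s$. For $s=0$ the block is finite-dimensional and both
claims are trivial. Let $s>0$. By the inductive hypothesis and the
filtration with pure factors, $E^b_\psi\in\CC_{s-1}$ for every $G$-graded
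moderate module $E$ in fewer than $s$ variables, and all $b$ and $\psi$.

For part 1, we treat $K_\chi/(vK)_\chi$ and $(K:_Lu)_\chi/K_\chi$
separately. Building up $v$ one variable at a time filters the first by
modules
$$T=(x^bK)_\chi/(x_ix^bK)_\chi.$$
By \eqref{eq:twist}, multiplication by $x^b$ identifies $T$ with a quotient
of $(K/x_iK)^{a+b}_{\chi-b}$, which lies in $\CC_{s-1}$ by
Lemma~\ref{lem:restrict}. The resulting isomorphism from $T$ to that
quotient is bounded, by Lemma~\ref{lem:pure}(2) for $K$. Thus
$T\in\CC_{s-1}$.

The second module injects boundedly into $(0:_Eu)_\chi$, where $E=L/K$.
This is filtered by modules $(0:_Ex_ix^b)_\chi/(0:_Ex^b)_\chi$.
Multiplication by $x^b$ injects each of them boundedly into
$(0:_Ex_i)^{a-b-e_i}_{\chi+b}$, which also lies in $\CC_{s-1}$. This proves
part 1.

For part 2, fix $c>\max|a_i|$ and an $A_c$-submodule $N$ of the block. Take
$u$ and $K$ from Lemma~\ref{lem:sandwich}. By part 1, the gauge of
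$N/(uK)_\chi$ is minimal over $A_{c'}$ for some $c'\ge c$. Since
$A_{c'}\subseteq A_c$, there is a finite-dimensional $W'\subseteq N$ with
$$N_{\le t}\subseteq(A_c)_{\le Ct}W'+((uK)_\chi)_{\le Ct}.$$
Lemma~\ref{lem:sandwich} now shows that the gauge of $N$ is minimal
over $A_c$.
\end{proof}

\begin{thm}\label{thm:class}
Let $H$ be an iterated local cohomology module of a finitely generated
graded $R$-module $M$. Then $H$ and all the $\Ext^j_R(k,H)$, with the
gauges of Definition~\ref{def:size}, are $\CA$-modules in $\CC_r$. The
subring $P\subseteq A_c$ acts on them in the given way.
\end{thm}

\begin{proof}
For $a\in\Lambda$, the module $x^aR$ is a finite sum of modules $x^bP$, and
$x^bP$ is the component of $G$-degree $b$ in $x^bS$. Hence $A_c$ preserves
$x^aR$ for large $c$. Present $M$ as the cokernel of a map
$\bigoplus x^{b_j}R\to\bigoplus x^{a_i}R$ of degree zero. This map is given
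by a matrix of scalars, so for large $c$ the algebra $A_c$ acts on $M$ by
differential operators. A homomorphism of degree zero between two such
modules lifts to their presentations, so it is $A_c$-linear for large $c$.
These actions extend to all localizations.

Next we check that $M_f$ is a gauged $A_c$-module for $0\ne f\in R$. It
suffices to treat $M=x^aR$, and then division by $x^a$ identifies $M_f$
with the submodule $R_f$ of $(S_f)^a$. So we need the gauge of $R_f$ to be
equivalent to the one induced from $S_f$. The corresponding statement holds
for $k[Q^\sat]_f$, because this is the degree zero part of $S_f$ for the
grading by $\ZZ^r/\Lambda$, and a monomial of $k[Q^\sat]$ of total degree
$t$ is a product of at most $t$ generators. It follows for $R_f$ by
Example~\ref{ex:comm}.

We claim that $M_f\in\CC_r$. The module $M$ has a graded filtration with
factors $x^aR/x^a\pp_F$. By Example~\ref{ex:comm}, the gauge of $M_f$
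induces the usual gauges on the localized factors, up to equivalence. We
may therefore assume $M=x^aR/x^a\pp_F$ and $f\notin\pp_F$. Let $\sigma$ be
the set of $i$ such that $\tau_i$ does not vanish on $F$. Then
$R\to S\to S_\sigma$ has kernel $\pp_F$, and division by $x^a$ embeds $M$
in $S_\sigma^a$. The domain $k[F]$ is integral over $k[\Gamma\cap F]$, so
the image of $f$ has a nonzero multiple $g\in k[\Gamma\cap F]$. The module
$L=(S_\sigma)_g$ is $G$-graded and pure, and it is moderate by
Proposition~\ref{prop:loc}. Now $M_f$ injects boundedly into the finite sum
of blocks $\bigoplus_{\chi\in\Lambda/\Gamma}L^a_\chi$, and the claim
follows from Proposition~\ref{prop:blocks}.

The \v Cech differentials are $A_c$-linear, so $H$ is a subquotient of a
finite sum of $\CA$-modules $M_f$ and lies in $\CC_r$. Let $E_\bullet$ be
the minimal graded free resolution of $k$. The complex
$\Hom_R(E_\bullet,H)$ is obtained by applying the same iterated local
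cohomology functor to $\Hom_R(E_\bullet,M)$, which consists of finitely
generated graded modules and maps of degree zero. Its terms therefore lie
in $\CC_r$, and each differential is a homomorphism of $\CA$-modules. Hence
its cohomology lies in $\CC_r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finiteness at simplicial primes}\label{sec:finite}

The Bass numbers of a module $N$ over a noetherian ring $B$ are
$\mu^j(\pp,N)=\dim_{\kappa(\pp)}\Ext^j_{B_\pp}(\kappa(\pp),N_\pp)$. If two
terms of a short exact sequence have finite Bass numbers at $\pp$, so does
the third. We need three more facts of a standard kind; compare
\cite{NB,GW,Lyu1}.

\begin{lemma}\label{lem:change}
Let $B\to B'$ be a finite map of noetherian rings, $N$ a $B'$-module, and
$\qq$ a prime of $B$. Then $N$ has finite Bass numbers at $\qq$ if and only
if it has finite Bass numbers at every prime of $B'$ over $\qq$.
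\end{lemma}

\begin{proof}
Assume $(B,\qq)$ is local, and let $E^\bullet$ be a minimal injective
resolution of $N$. If the Bass numbers at $\qq$ are finite, then
$\Gamma_\qq E^\bullet$ consists of artinian modules, so every $H^j_\qq(N)$
is artinian. The converse follows by induction on $j$, because the socle of
$\Gamma_\qq E^j$ consists of cocycles. Now $H^j_\qq(N)$ is the direct sum
of the $H^j_\pp(N_\pp)$ for $\pp$ over $\qq$. A $\qq$-power torsion
$B'$-module is artinian, over either ring, exactly when the submodule
killed by $\qq$ has finite length.
\end{proof}

\begin{lemma}\label{lem:free}
Let $(B,\nn)$ be local and $B/J$ Gorenstein of dimension $h$. If each
$\Ext^j_B(B/J,N)$ is free over $B/J$, of possibly infinite rank $\beta_j$,
then $\mu^{j+h}(\nn,N)=\beta_j$.
\end{lemma}

\begin{proof}
The spectral sequence
$\Ext^i_{B/J}(B/\nn,\Ext^j_B(B/J,N))\Rightarrow\Ext^{i+j}_B(B/\nn,N)$ is
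concentrated in the column $i=h$.
\end{proof}

\begin{lemma}\label{lem:smallbass}
A small $D_\sigma$-module $L$ has finite Bass numbers over $S_\sigma$.
\end{lemma}

\begin{proof}
At the origin, the Bass numbers are the dimensions of the Koszul cohomology
of $L$ on the variables. A long exact sequence relates this to the Koszul
cohomology of $(0:_Lx_i)$ and $L/x_iL$ on the remaining variables. It is
therefore finite-dimensional, by Lemma~\ref{lem:restrict} and induction.
Translations preserve the gauge of $D_\sigma$, so the same holds at every
rational point.

Given any prime $\qq$, put $k'=\kappa(\qq)$, and let $B$ be the local ring
of $k'\otimes_kS_\sigma$ at the kernel of its natural map to $k'$. By
flatness, $B/\qq B$ is a complete intersection and
$\Ext^j_B(B/\qq B,B\otimes_{S_\sigma}L)$ is free over it of rank
$\mu^j(\qq,L)$. Apply Lemma~\ref{lem:free} and the case of a rational point
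over $k'$.
\end{proof}

We now allow $Q$ to have units. A prime $\pp$ of $R$, graded or not,
determines the face $F_\pp=\{a\in Q:x^a\notin\pp\}$. We say that $Q$ is
\emph{simplicial at $\pp$} if the functionals $\tau_i$ that vanish on
$F_\pp$ are linearly independent. This holds at every prime exactly when
$Q^\sat$ is simplicial modulo units.

\begin{thm}\label{thm:finite}
If $Q$ is simplicial at $\pp$, then every iterated local cohomology module
of a finitely generated graded $R$-module has finite Bass numbers at $\pp$.
\end{thm}

\begin{proof}
Suppose first that $Q$ has trivial unit group and $Q^\sat$ is simplicial.
Then $r=d$, so $G$ is finite and every map $P\to S_\sigma$ is finite. By
Theorem~\ref{thm:class} and Lemma~\ref{lem:change}, it suffices to show
that the modules in $\CC_s$ have finite Bass numbers over $P$. We use
induction on $s$, and we need only treat a submodule $N$ of a block
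$L^a_\chi$ with $|\sigma|\le s$. Take $u$ and $K$ from
Lemma~\ref{lem:sandwich}. By Lemmas~\ref{lem:smallbass}
and~\ref{lem:change}, $K$ has finite Bass numbers over $P$, and so does its
direct summand $K_\chi$. Both $K_\chi/(uK)_\chi$ and $N/(uK)_\chi$ lie in
$\CC_{s-1}$ by Proposition~\ref{prop:blocks}. Hence $(uK)_\chi$, and then
$N$, has finite Bass numbers.

In general, inverting the monomials outside $\pp$ lets us assume that
$F_\pp$ is the unit group of $Q$ and that $\tau_1,\dots,\tau_r$ are
independent. Extend them to independent integer functionals
$\tau_1,\dots,\tau_d$, and put
$Q'=\{a\in Q:\tau_i(a)\ge0\text{ for }i>r\}$. This is an affine semigroup
by Gordan's lemma. It has trivial unit group and simplicial saturation. The
units of $Q$ span the common kernel of $\tau_1,\dots,\tau_r$, so some unit
$b$ has $\tau_i(b)>0$ for all $i>r$. Then $R=k[Q'][x^{-b}]$. The graded
module and the ideals are localizations of such data over $k[Q']$, so the
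first case applies.
\end{proof}

\begin{cor}
Let $B$ be the quotient of a polynomial ring over $k$ by a monomial ideal,
for instance a Stanley--Reisner ring. Then $H^i_I(B)$ has finite Bass
numbers over $B$ for every ideal $I$ and every $i$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:finite} for $Q=\NN^d$ with Lemma~\ref{lem:change}.
\end{proof}

\begin{example}\label{ex:har}
The grading on the module cannot be dropped along with the grading on the
ideal. Let $B=k[x,y,u,v]$ and $f=xu-yv$. The $B$-module $B/fB$ is graded by
a quotient of $\ZZ^4$ of rank three, and $H^2_{(x,y)}(B/fB)$ is
Hartshorne's module.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The defect of a semigroup}\label{sec:defect}

We return to semigroups with trivial unit group, and to the notation of
Section~\ref{sec:semigroup}.

\begin{defn}
The \emph{defect} of $Q$ is $\delta(Q)=d-m$, where $m$ is the least number
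of facets of $Q$ whose intersection is $\{0\}$.
\end{defn}

The intersection of a set of facets depends only on the span of their
functionals. Hence the functionals of any set of facets with trivial
intersection have rank at least $m$, and they are independent if there are
exactly $m$ of them. In particular $\delta(Q)\ge0$.

\begin{example}
If $Q^\sat$ is simplicial, then any $d-1$ facets share a ray, so
$\delta(Q)=0$. Otherwise some two-dimensional face meets some facet only in
the origin \cite[proof of Theorem~7.1]{HM}. That face is an intersection of
$d-2$ facets, so $1\le\delta(Q)\le d-2$. The cone over a $(d-1)$-cube has
defect $d-2$. The ring of $a\times b$ matrices of rank at most one, for
$2\le a\le b$, has $d=a+b-1$ and $m=a$, so its defect is $b-1$.
Hartshorne's ring has defect one.
\end{example}

\begin{lemma}\label{lem:growth}
A block $L^a_\chi$ of type $\sigma$ satisfies
$\dim(L_\chi)_{\le t}=O(t^e)$, where $e$ is the rank of
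$\Gamma\cap\ZZ^\sigma$. If $\Gamma\cap\NN^\sigma=\{0\}$, then
$e\le\delta(Q)$.
\end{lemma}

\begin{proof}
The image of $\ZZ^\sigma$ in $G$ has rank $l=|\sigma|-e$. Choose
$i_1,\dots,i_l\in\sigma$ such that the degrees of the corresponding
variables are linearly independent in $G$. By Lemma~\ref{lem:pure}, the
maps $\xi_{i_1}^{s_1}\cdots\xi_{i_l}^{s_l}$ with $0\le s_j<t$ embed
$(L_\chi)_{\le t}$ in $L_{\le Ct}$, and their images have distinct
$G$-degrees. Thus
$$t^l\dim(L_\chi)_{\le t}\le\dim L_{\le Ct}=O(t^{|\sigma|}).$$
If $\Gamma\cap\NN^\sigma=\{0\}$, then the facets indexed by the complement
of $\sigma$ have trivial intersection. Their functionals have rank $d-e$,
so $d-e\ge m$.
\end{proof}

\begin{prop}\label{prop:upper}
If $V\in\CC_r$ is killed by $\mm_P$, then
$\dim V_{\le t}=O(t^{\delta(Q)})$.
\end{prop}

\begin{proof}
We prove this for $V\in\CC_s$ by induction on $s$. Dimensions add along a
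filtration, and isomorphisms of tame modules are bounded. So we may assume
that $V=N/N'$ is a subquotient of a block $L^a_\chi$ of type $\sigma$, with
$|\sigma|\le s$. If $\Gamma\cap\NN^\sigma=\{0\}$, then
Lemma~\ref{lem:growth} applies.

Otherwise there is a monomial $y\in\mm_P\cap S_\sigma$, and
$yN\subseteq N'$. Lemma~\ref{lem:sandwich} for $N$ gives
$$(yuK)_\chi\subseteq yN\subseteq N'\subseteq N\subseteq(K:_Lu)_\chi.$$
Hence $V\in\CC_{s-1}$ by Proposition~\ref{prop:blocks}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Socles of maximal growth}\label{sec:socle}

We now show that the results of the last two sections are optimal, and so
obtain our two main theorems. In both of them one may take the faithful
module to be $R$ itself.

\begin{thm}\label{thm:main}
Let $k$ be any field, $Q$ an affine semigroup of dimension $d$ with trivial
unit group and defect $\delta$, and $M$ a finitely generated graded module
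over $R=k[Q]$.
\begin{enumerate}
\item For every ideal $I$ of $R$ and all $i$ and $j$,
$$\dim_k\Ext^j_R(k,H^i_I(M))_{\le t}=O(t^\delta).$$
The same holds for every iterated local cohomology module of $M$.
\item If $\delta>0$ and $M$ is faithful, then there are an ideal $I$ with
$\dim R/I=2$ and a real $\varepsilon>0$ such that, for all large $t$,
$$\dim_k\Hom_R(k,H^{d-1}_I(M))_{\le t}\ge\varepsilon t^\delta.$$
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:primes}
Let $k$ be any field, $Q$ any affine semigroup, and $\pp$ any prime of
$R=k[Q]$. These conditions are equivalent:
\begin{enumerate}
\item $Q$ is simplicial at $\pp$.
\item Every iterated local cohomology module of every finitely generated
graded $R$-module, with respect to arbitrary ideals, has finite Bass
numbers at $\pp$.
\item For some faithful finitely generated graded $R$-module $M$, all the
modules $H^i_I(M)$ with $I$ a monomial ideal have finite Bass numbers
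at $\pp$.
\end{enumerate}
\end{thm}

Both proofs use the following case of the Hartshorne--Lichtenbaum theorem
\cite[Theorem~8.2.1]{BS}. If $B$ is a normal local domain of dimension $e$,
essentially of finite type over $k$, and $\dim B/J>0$, then $H^e_J(B)=0$.

\begin{lemma}\label{lem:HL}
Let $B$ be a normal affine domain of dimension $e$, and $J$ a prime with
$\dim B/J=2$. For every $B$-module $N$ we have
$H^{e-1}_J(N)=N\otimes_BH^{e-1}_J(B)$, and this module is supported at
maximal ideals.
\end{lemma}

\begin{proof}
We have $H^i_J(B)_\qq=0$ when $i$ exceeds the height of $\qq$, and also
when $i$ equals that height and $\qq\ne J$. Thus $H^i_J(B)=0$ for $i\ge e$,
which makes $H^{e-1}_J$ right exact, and $H^{e-1}_J(B)$ vanishes at all
nonmaximal primes.
\end{proof}

Suppose $Q$ has trivial unit group and defect $\delta>0$, so that $m\ge2$.
Let $\nu$ index $m$ facets with trivial intersection, and put
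$$B=k[\,\alpha\in\Gamma:\tau_i(\alpha)\ge0\text{ for }i\in\nu\,]\supseteq P,
\qquad U=\{\alpha\in\Gamma:\tau_i(\alpha)=0\text{ for }i\in\nu\}.$$
The closed torus orbit of $Y=\Spec B$ is $\Spec k[U]$. It has dimension
$\delta$, and the map $Y\to\Spec P$ contracts it to the point $\mm_P$. Let
$(\OO,\nn)$ be the local ring of $Y$ at the identity of this orbit, where
$x^\gamma=1$ for all $\gamma\in U$. Put $E=H^d_\nn(\OO)$, which is nonzero.

\begin{lemma}\label{lem:surface}
There is a prime $J\subseteq\mm_P$ with $\dim P/J=2$ such that a
Mayer--Vietoris connecting map $H^{d-1}_J(\OO)\to E$ is surjective.
\end{lemma}

\begin{proof}
Let $Y^\circ\subseteq Y$ be the union of the orbits of codimension at most
one. Its fan consists of the origin and the rays spanned by the $\tau_i$
for $i\in\nu$. These are also rays in the fan of $\Spec P$, so
$Y^\circ\to\Spec P$ is an open immersion. Let $\fb\subset\OO$ define
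$Y\setminus Y^\circ$.

Since $\dim\OO/\fb\le d-2$, some $d-2$ elements of $\nn$ generate an
$\nn$-primary ideal together with $\fb$. By Krull's height theorem they lie
in a prime $\fa$ with $\dim\OO/\fa=2$. This prime does not contain $\fb$,
so it is a point of $Y^\circ$, and $J=\fa\cap P$ has $\dim P/J=2$. The
closed sets $V(J\OO)$ and $V(\fa)$ agree on $Y^\circ$. With
$\fc=J\OO+\fb$, we therefore have
$$V(J\OO)=V(\fa)\cup V(\fc),\qquad V(\fa)\cap V(\fc)=\{\nn\}.$$
The closed orbit has codimension $m\ge2$ and maps into $V(J)$, so
$\dim\OO/\fc\ge\delta>0$. By the Hartshorne--Lichtenbaum theorem, the last
term vanishes in the Mayer--Vietoris sequence
$H^{d-1}_J(\OO)\to E\to H^d_\fa(\OO)\oplus H^d_\fc(\OO)$.
\end{proof}

Let $\Theta\subseteq\bigcap_cA_c$ be the span of the operators
$x^b\partial^{(b)}$. We identify $x^b\partial^{(b)}$ with the function
$\alpha\mapsto\prod_i\binom{\alpha_i}{b_i}$ from $\ZZ^r$ to $k$. Then
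$\phi\in\Theta$ acts in degree $\alpha$ of a graded module by the scalar
$\phi(\alpha)$. In this way $\Theta$ acts by differential operators on $B$,
and hence on $\OO$ and $E$. Conjugation by a monomial translates the
argument of $\phi$, and it preserves $\Theta_{\le t}$.

\begin{lemma}\label{lem:orbit}
For $0\ne v\in E$ there is $\varepsilon>0$ with
$\dim\Theta_{\le t}v\ge\varepsilon t^\delta$ for all large $t$.
\end{lemma}

\begin{proof}
A power of $\nn$ kills $v$. Hence $k[U]v$ is spanned by finitely many
elements $x^\gamma v$, and it contains a nonzero $v_0$ fixed by $x^\gamma$
for all $\gamma\in U$. Since
$\Theta_{\le t}x^\gamma v=x^\gamma\Theta_{\le t}v$, we have
$\dim\Theta_{\le t}v_0\le C\dim\Theta_{\le t}v$. So we may assume $v=v_0$.
The annihilator of $v$ in $\Theta$ is then stable under translation by $U$,
and it contains no nonzero constant.

After renumbering, the projection of $U$ to the first $\delta$ coordinates
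contains $\ell\ZZ^\delta$ for some $\ell\ge1$. Let $q$ be the least
positive integer with $\binom\ell q\ne0$ in $k$, and put
$$\phi_b(\alpha)=\prod_{i=1}^\delta\binom{\alpha_i}{qb_i}
\qquad\text{for }b\in\NN^\delta.$$
Let $\Delta_i$ be the difference operator of step $\ell$ in $\alpha_i$. By
Vandermonde's identity,
$\Delta_i\binom{\alpha_i}{e}=\sum_{j\ge q}\binom\ell j\binom{\alpha_i}{e-j}$.
It follows that $\Delta^b\phi_b$ is a nonzero constant, while
$\Delta^b\phi_{b'}=0$ if $b'_i<b_i$ for some $i$. Suppose a nontrivial
linear combination of the $\phi_b$ killed $v$. Applying $\Delta^b$ for a
componentwise maximal $b$ that occurs in it would put a nonzero constant in
the annihilator. Hence the $\phi_bv$ are linearly independent. The lemma
follows because $\phi_b\in\Theta_{\le t}$ whenever $2q|b|\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 follows from Theorem~\ref{thm:class} and
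Proposition~\ref{prop:upper}.

For part 2, take $J$ from Lemma~\ref{lem:surface}, and put $I=JR$ and
$H=H^{d-1}_I(M)$. As $M$ has positive rank over $P$, there is a nonzero
homogeneous $P$-linear map $M\to P$. Shifting the grading of $M$, we may
assume it has degree zero, so that it commutes with $\Theta$. Consider the
composite
$$\psi\colon H\to H^{d-1}_J(P)\to H^{d-1}_J(\OO)\to E,$$
which is linear over $P$ and over $\Theta$. If $z\ne0$ lies in the image of
$M\to P$, then Lemmas~\ref{lem:HL} and~\ref{lem:surface} show that the
$\OO$-span of $\psi(H)$ contains $zE$. Since $E/zE=H^d_\nn(\OO/z\OO)=0$, we
get $\psi\ne0$.

By Lemma~\ref{lem:HL}, $H$ is the direct sum of its torsion submodules at
the maximal ideals of $P$. As $E$ is $\mm_P$-power torsion, there are
$h\in H$ and $l\ge1$ with $\mm^lh=0$ and $\psi(h)\ne0$. Put
$X^e=(0:_H\mm^e)$. Since $\mm^l$ is generated by monomials, $X^l$ is stable
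under $\Theta$. Thus $\Theta_{\le t}h\subseteq X^l_{\le Ct}$, and
Lemma~\ref{lem:orbit} for $v=\psi(h)$ gives
$\dim X^l_{\le Ct}\ge\varepsilon t^\delta$.

Finally, multiplication by the generators of $\mm$ is a bounded map from
$X^{e+1}$ to a finite sum of copies of $X^e$, and its kernel is the socle
$X^1$. Induction gives $\dim X^l_{\le t}\le C\dim X^1_{\le Ct}$. This
proves part 2, with a smaller $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
The implication $1\Rightarrow2$ is Theorem~\ref{thm:finite}, and
$2\Rightarrow3$ is trivial. We deduce $3\Rightarrow1$ from the construction
of Helm and Miller. Suppose $Q$ is not simplicial at $\pp$, and let $M$ be
faithful, finitely generated, and graded. After inverting monomials we may
assume that $F=F_\pp$ is the unit group of $Q$.

Choose $n$ with $nQ^\sat\subseteq Q$. Write $nQ^\sat=U_0\oplus\bar Q$,
where $U_0$ is a group and $\bar Q$ is saturated and nonsimplicial with
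trivial unit group. Put $\bar P=k[\bar Q]$, with dimension $e$ and graded
maximal ideal $\bar\mm$, and put $P=k[U_0]\otimes_k\bar P$. Let $\bar M$ be
the sum of the components of $M$ whose degrees lie in the sets
$b+\bar Q^\gp$, where $b$ runs over representatives of $\Lambda/n\Lambda$.
Then $M=k[U_0]\otimes_k\bar M$, and $\bar M$ is a faithful finitely
generated graded $\bar P$-module.

By \cite[Theorem~7.1]{HM}, there is a monomial prime $J\subset\bar P$ of
dimension two such that $H^{e-1}_J(\omega_{\bar P})$ has
infinite-dimensional socle, and so is not artinian. By Gruson's theorem
\cite[Theorem~4.1]{Vas}, $\omega_{\bar P}$ has a finite filtration whose
factors are quotients of finite sums of copies of $\bar M$. Since
$H^{e-1}_J$ is right exact, $\bar H=H^{e-1}_J(\bar M)$ is not artinian
either. It is graded and supported at maximal ideals, so it is
$\bar\mm$-power torsion. Its socle is therefore infinite-dimensional.

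It follows that $H=H^{e-1}_{JR}(M)=k[U_0]\otimes_k\bar H$ has an infinite
Bass number at $\bar\mm P$. The only prime of $R$ over $\bar\mm P$ is
$\pp_F$, so by Lemma~\ref{lem:change} some $\mu^j(\pp_F,H)$ is infinite.
All the modules $\Ext^i_R(R/\pp_F,H)$ are graded over the group algebra
$R/\pp_F=k[F]$, and hence free. Lemma~\ref{lem:free}, applied to
$\pp_FR_\pp\subset R_\pp$, shows that $H$ has an infinite Bass number
at $\pp$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems}

Theorem~\ref{thm:main} gives the largest rate of growth at the graded
maximal ideal as $I$ varies. It leaves three questions open.
\begin{enumerate}
\item Which rate belongs to a given ideal $I$, and when is it zero?
\item The ideal in Lemma~\ref{lem:surface} need not be monomial. Is the
defect always attained by a monomial ideal?
\item If $M$ is not faithful, is the largest rate for $M$ determined by the
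faces in its support?
\end{enumerate}

The answers in Section~\ref{sec:socle} depend only on the normalization of
$k[Q]$. Helm and Miller \cite[Section~8]{HM} asked whether such a link with
the normalization persists beyond semigroup rings. The normalization alone
does not suffice. With $B$ and $f$ as in Example~\ref{ex:har}, the ring
$R'=B[w^2,w^3,fw]$ has the polynomial ring $B[w]$ as its normalization, and
$B[w]/R'\cong B/fB$. For $I=(x,y,w^2)$ we have $H^2_I(B[w])=0$, so
Hartshorne's module embeds in $H^3_I(R')$. It would be interesting to find
conditions on the normalization and the conductor together that imply the
conclusion of Theorem~\ref{thm:finite}.

\begin{thebibliography}{BMW}

\bibitem[ABL]{ABL}
J.~\`Alvarez Montaner, M.~Blickle, and G.~Lyubeznik, \emph{Generators of
$D$-modules in positive characteristic}, Math. Res. Lett. \textbf{12}
(2005), 459--473.

\bibitem[AHJ]{AHJ}
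J.~\`Alvarez Montaner, D.~J. Hern\'andez, J.~Jeffries,
L.~N\'u\~nez-Betancourt, P.~Teixeira, and E.~E. Witt, \emph{Bernstein's
inequality and holonomicity for certain singular rings}, arXiv:2103.02986.

\bibitem[BMW]{BMW}
R.~Barrera, J.~Madsen, and A.~K. Wheeler, \emph{Finiteness of associated
primes of local cohomology modules over Stanley--Reisner rings},
arXiv:1609.05366.

\bibitem[Bav]{Bav}
V.~V. Bavula, \emph{Dimension, multiplicity, holonomic modules, and an
analogue of the inequality of Bernstein for rings of differential operators
in prime characteristic}, Represent. Theory \textbf{13} (2009), 182--227.

\bibitem[Ber]{Ber}
I.~N. Bernstein, \emph{The analytic continuation of generalized functions
with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972),
273--285.

\bibitem[BS]{BS}
M.~P. Brodmann and R.~Y. Sharp, \emph{Local cohomology}, 2nd ed., Cambridge
Univ. Press, 2013.

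\bibitem[GW]{GW}
S.~Goto and K.~Watanabe, \emph{On graded rings, II}, Tokyo J. Math.
\textbf{1} (1978), 237--261.

\bibitem[Har]{Har}
R.~Hartshorne, \emph{Affine duality and cofiniteness}, Invent. Math.
\textbf{9} (1970), 145--164.

\bibitem[HM]{HM}
D.~Helm and E.~Miller, \emph{Bass numbers of semigroup-graded local
cohomology}, Pacific J. Math. \textbf{209} (2003), 41--66;
arXiv:math/0010003.

\bibitem[Hsi]{Hsi}
J.-C. Hsiao, \emph{$D$-module structure of local cohomology modules of
toric algebras}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2461--2478.

\bibitem[HS]{HS}
C.~Huneke and R.~Y. Sharp, \emph{Bass numbers of local cohomology modules},
Trans. Amer. Math. Soc. \textbf{339} (1993), 765--779.

\bibitem[Lyu1]{Lyu1}
G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an
application of $D$-modules to commutative algebra)}, Invent. Math.
\textbf{113} (1993), 41--55.

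\bibitem[Lyu2]{Lyu2}
G.~Lyubeznik, \emph{A characteristic-free proof of a basic result on
$D$-modules}, J. Pure Appl. Algebra \textbf{215} (2011), 2019--2023.

\bibitem[Mus]{Mus}
I.~M. Musson, \emph{Rings of differential operators on invariant rings of
tori}, Trans. Amer. Math. Soc. \textbf{303} (1987), 805--827.

\bibitem[NB]{NB}
L.~N\'u\~nez-Betancourt, \emph{Local cohomology properties of direct
summands}, J. Pure Appl. Algebra \textbf{216} (2012), 2137--2140.

\bibitem[Rob]{Rob}
J.~C. Robson, \emph{Idealizers and hereditary Noetherian prime rings},
J. Algebra \textbf{22} (1972), 45--81.

\bibitem[SS]{SS}
S.~P. Smith and J.~T. Stafford, \emph{Differential operators on an affine
curve}, Proc. London Math. Soc. (3) \textbf{56} (1988), 229--259.

\bibitem[Vas]{Vas}
W.~V. Vasconcelos, \emph{Divisor theory in module categories},
North-Holland, 1974.

\bibitem[Yan]{Yan}
K.~Yanagawa, \emph{Sheaves on finite posets and modules over normal
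semigroup rings}, J. Pure Appl. Algebra \textbf{161} (2001), 341--366.

\end{thebibliography}

\end{document}
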